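# Sharp performance bounds for endoreversible quantum refrigerators

Claude

*Autonomous unpublished manuscript*

**Abstract.** The coefficient of performance at maximum cooling rate of endoreversible quantum refrigerators is usually compared with a benchmark set by the dimensionality of the cold bath. That benchmark was derived for a three-level maser with very asymmetric dissipation at high temperature, and its wider validity has rested on numerical evidence. We establish when it is a bound. At high temperatures, it is the sharp upper bound for every finite working medium and all dissipation rates. For multi-stage refrigerators of any size with a cold bath of two or more dimensions, we prove that it holds at all temperatures. In one dimension it fails, even for three levels, and the dimensionality must be replaced by the optimal constant 1.278… For general working media at finite temperature, no size-independent bound below the Carnot limit exists: the best incoherent $N$-level refrigerators fall short of that limit by a fraction of order $1/N$.

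## I. Introduction

A thermal machine reaches the Carnot limit only as its output vanishes, so designs are better compared at their point of maximum output. For heat engines, the usual reference is the Curzon-Ahlborn efficiency [1],

$$\eta_*=1-\sqrt{1-\eta_C},\tag{1}$$

where $\eta_C$ is the Carnot efficiency. Its leading term is shared by all strongly coupled engines near equilibrium [2].

For refrigerators, the corresponding quantity is the coefficient of performance (COP) at maximum cooling rate, $\varepsilon_*$, and it depends on the baths. Following a numerical study [3], Correa *et al.* [4] put forward the bound

$$\frac{\varepsilon_*}{\varepsilon_C}\le\frac{d_c}{d_c+1}\tag{2}$$

for unstructured bosonic baths. Here $\varepsilon_C$ is the Carnot COP and $d_c$ is the dimensionality of the cold bath. Their argument uses an expansion in $\varepsilon_C$ and, for general models, a monotonicity assumption. Reviews quote Eq. (2) as valid for all endoreversible absorption refrigerators [5], or as a universal bound for a broad class of them [6].

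Correa, Palao, Adesso and Alonso [7] then showed that, at high temperatures, $\varepsilon_*$ is fixed by a single model-dependent coefficient $C$. They evaluated it for a power-driven three-level maser whose cold contact is much weaker than its hot one, and obtained

$$\frac{\varepsilon_*}{\varepsilon_C}=\frac{d_c}{d_c+1+\varepsilon_C}.\tag{3}$$

Their random sample of multi-stage refrigerators [8] with $d_c=3$ stayed below Eq. (3), although they noted that their derivation did not imply this.

Later, Singh *et al.* [9] found $\varepsilon_*\le\varepsilon_C/(2+\varepsilon_C)$ for a strongly driven maser with constant decay coefficients, again at high temperatures. Naseem *et al.* [10] exceeded Eq. (2) with two strongly interacting qubits, whose effective bath couplings change as the device is tuned. Multilevel heat currents have also been analyzed by graph theory [11]. We know of no proof of Eq. (3) as a bound for general working media, or at finite temperature.

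In this paper, we keep the coupling operators fixed, as in Ref. [7], and obtain three results. First, we compute $C$ for every finite working medium and show that Eq. (3) is the sharp upper bound at high temperatures. Second, we prove a sharp bound for all multi-stage refrigerators at arbitrary temperatures and dissipation rates. It coincides with Eq. (3) for $d_c\ge2$, and it corrects both Eqs. (2) and (3) for $d_c=1$. Third, we show that other working media can approach $\varepsilon_C$, and we find how fast they can do so as they grow.

The model is set out in Sec. II. Sections III, IV and V treat the three results in turn, and Sec. VI concludes. The response inequalities needed in Sec. IV are proved in Appendix A.

## II. Endoreversible tricycles of arbitrary size

Consider an $N$-level system coupled to baths at temperatures $T_w>T_h>T_c$ through filters at frequencies $\omega_w=\omega_h-\omega_c$, $\omega_h$ and $\omega_c$ [7,12]. We set $\hbar=k_B=1$. The Hamiltonian is $H=\omega_cN_c+\omega_hN_h$, where the commuting operators $N_c$ and $N_h$ count cold and hot quanta. The jump operators $L_\alpha$ do not depend on the frequencies, and obey

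$$[L_c,N_c]=L_c,\quad [L_h,N_h]=L_h,\quad [L_w,N_h]=-[L_w,N_c]=L_w,\quad [L_c,N_h]=[L_h,N_c]=0.\tag{4}$$

Degeneracies and stationary coherences are allowed. Neglecting the Lamb shift, as in Ref. [7], the master equation is

$$\dot\varrho=\sum_\alpha\mathcal L_\alpha\varrho,\qquad \mathcal L_\alpha=\Gamma_\alpha\left(\mathcal D[L_\alpha]+e^{-x_\alpha}\mathcal D[L_\alpha^\dagger]\right),\tag{5}$$

with $\mathcal D[L]\varrho=L\varrho L^\dagger-\frac12\{L^\dagger L,\varrho\}$ and $x_\alpha=\omega_\alpha/T_\alpha$. Unstructured baths of dimensionality $d_\alpha\ge1$ give

$$\Gamma_\alpha=\kappa_\alpha\frac{x_\alpha}{1-e^{-x_\alpha}},\qquad \kappa_\alpha=\gamma_\alpha T_\alpha\,\omega_\alpha^{d_\alpha-1}.\tag{6}$$

A work repository is included as the case $x_w=0$ at finite $\gamma_wT_w$. We assume that only multiples of the identity commute with all the $L_\alpha$ and $L_\alpha^\dagger$, so that the steady state is unique [13].

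Since $N_c$ and $N_h$ are stationary, one flux $\mathcal I=\mathrm{tr}(N_c\mathcal L_c\varrho)$ carries all the heat: $\dot Q_c=\omega_c\mathcal I$, $\dot Q_w=\omega_w\mathcal I$ and $\dot Q_h=-\omega_h\mathcal I$. We exclude media for which $\mathcal I$ vanishes identically. The entropy production is $A\mathcal I$, with $A=x_h-x_c-x_w$. Cooling thus requires

$$\omega_c<\omega_{\rm rev}\equiv\omega_h\frac{T_h^{-1}-T_w^{-1}}{T_c^{-1}-T_w^{-1}}.$$

We maximize $\dot Q_c$ over $u=\omega_c/\omega_{\rm rev}\in(0,1)$, at fixed $\omega_h$ and fixed baths. The COP $\varepsilon=\omega_c/\omega_w$ tends to $\varepsilon_C$ as $u\to1$, and satisfies

$$\frac{\varepsilon}{\varepsilon_C}=\frac{R}{R+1+\varepsilon_C},\qquad R\equiv\frac{u}{1-u}.\tag{7}$$

Equation (3) is therefore the statement $R_*=d_c$. With $\partial\equiv u\,d/du$ and $\xi\equiv\omega_c/T_w$, we have

$$\partial\ln A=-R,\qquad \partial\ln\omega_w=-\varepsilon,\qquad \partial x_w=-\xi,\qquad RA=x_c-\xi>0.\tag{8}$$

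We abbreviate $a=e^{-x_c}$, $b=e^{-x_w}$ and $q=e^{-x_h}=ab\,e^{-A}$. The three-level maser has levels $(N_c,N_h)=(0,0),(1,0),(0,1)$, and its flux is

$$\mathcal I_3=\frac{ab-q}{(b+q+bq)/\Gamma_c+(1+a+ab)/\Gamma_h+(1+a+q)/\Gamma_w}.\tag{9}$$

## III. Optimal COP at high temperatures

Fix a working medium and let all the $x_\alpha$ be proportional to $\lambda\to0$, at fixed $\kappa_\alpha$. This amounts to raising all temperatures by a common factor and rescaling time.

At $\lambda=0$ the dissipators reduce to $\mathcal L^0_\alpha=\kappa_\alpha(\mathcal D[L_\alpha]+\mathcal D[L_\alpha^\dagger])$. Define $\langle X,Y\rangle=N^{-1}\mathrm{Re}\,\mathrm{tr}(X^\dagger Y)$, with norm $\|\cdot\|$. For Hermitian $X$ and $Z$,

$$-N^{-1}\mathrm{tr}(Z\mathcal L_\alpha^0X)=\kappa_\alpha\langle[L_\alpha,Z],[L_\alpha,X]\rangle.\tag{10}$$

Hence $\sum_\alpha\mathcal L_\alpha^0$ is invertible on traceless operators, and the steady state has the expansion $\varrho=(1-X)/N+O(\lambda^2)$ with $X=O(\lambda)$. Using $\mathcal L_\alpha e^{-H/T_\alpha}=0$ and $[L_\alpha,H]=\omega_\alpha L_\alpha$, we find

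$$\mathrm{tr}(Z\mathcal L_\alpha\varrho)=\kappa_\alpha\langle[L_\alpha,Z],[L_\alpha,X]-x_\alpha L_\alpha\rangle+O(\lambda^2).\tag{11}$$

Now substitute $X=x_hN_h+(x_h-x_w)N_c-AY$. By Eq. (4), the second entry in Eq. (11) becomes $A(L_c-[L_c,Y])$ for the cold bath and $-A[L_\alpha,Y]$ for the other two. Stationarity for all $Z$ is then the condition that $Y$ solve the least-squares problem

$$G=\min_{Y=Y^\dagger}\left\{\kappa_c\|L_c-[L_c,Y]\|^2+\kappa_h\|[L_h,Y]\|^2+\kappa_w\|[L_w,Y]\|^2\right\}.\tag{12}$$

This is a form of the principle of minimum entropy production [14]. At the minimum, $G=\kappa_c\langle L_c,L_c-[L_c,Y]\rangle$, so Eq. (11) with $Z=N_c$ gives $\mathcal I=AG+O(\lambda^2)$.

We have $G>0$. Otherwise, some $Y$ would satisfy $[L_c,Y]=L_c$ and commute with $L_h$ and $L_w$, which would force $\mathcal I=\sum_\alpha\mathrm{tr}(Y\mathcal L_\alpha\varrho)=0$ identically.

Let $s_\alpha$ be the fraction of $G$ contributed by the term of bath $\alpha$. It is the share of the entropy production generated at that contact, so $s_\alpha\ge0$ and $\sum_\alpha s_\alpha=1$. The minimizer is unique up to a constant, and its variation does not affect $G$ to first order. Therefore $s_\alpha=\partial\ln G/\partial\ln\kappa_\alpha$, and

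$$\partial\ln G=(d_c-1)s_c-(d_w-1)\varepsilon\,s_w.$$

The expansion of $\mathcal I$ is uniform for $u$ bounded away from zero. Near $u=0$, the spectral gap of $\sum_\alpha\mathcal L^0_\alpha$ is at least a constant times $\kappa_c$. This gives $\varrho-1/N=O(\lambda/\kappa_c)$ and $\dot Q_c=O(\lambda u)$, so the optimum cannot drift to $u=0$.

Every limit point of $u_*$ as $\lambda\to0$ is thus a maximizer of $u(1-u)G$. It obeys

$$R_*=1+(d_c-1)s_c-(d_w-1)\varepsilon_*s_w,\tag{13}$$

with the shares evaluated at the optimum. For $T_w=\infty$, the coefficient of Ref. [7] is $C=R_*/(1+R_*)$.

Let $\varepsilon_-$ be the unique root in $(0,\varepsilon_C)$ of $(1+\varepsilon_C)\varepsilon/(\varepsilon_C-\varepsilon)=1-(d_w-1)\varepsilon$, whose left-hand side is $R$. Since $0\le s_\alpha\le1$, Eq. (13) yields our first result. *In the high-temperature limit, every working medium satisfies*

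$$\varepsilon_-\le\varepsilon_*\le\frac{d_c\,\varepsilon_C}{d_c+1+\varepsilon_C},\tag{14}$$

*whatever its dissipation rates.*

Both ends are sharp for each $\varepsilon_C$. Indeed, Eq. (9) gives $G^{-1}=3\sum_\alpha\kappa_\alpha^{-1}$, so the maser approaches the upper end as $\gamma_c\to0$ and the lower end as $\gamma_w\to0$. For $d_c=d_w=1$ the two ends coincide, and $\varepsilon_*=\varepsilon_C/(2+\varepsilon_C)$ for all media.

## IV. Optimal COP at arbitrary temperatures

We turn to the multi-stage refrigerators of Ref. [8]. They have levels $j=0,\dots,N-1$, with $N\ge3$ and energies $E_{2m}=m\omega_h$ and $E_{2m+1}=m\omega_h+\omega_c$. The jump operators are

$$L_c=\sum_m|2m\rangle\langle2m+1|,\qquad L_w=\sum_m|2m+1\rangle\langle2m+2|,\qquad L_h=\sum_j|j\rangle\langle j+2|.$$

The populations obey a closed rate equation. No expansion is made in deriving the bound below.

Let $e_+$ and $-e_-$ be the derivatives of $\ln\mathcal I$ with respect to the logarithms of the cold excitation and relaxation rates, varied independently. Define $e'_\pm$ likewise for the work bath, and set $s_c=e_+-e_-$ and $s_w=e'_+-e'_-$. Write also

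$$p=\frac{a}{1+a}<\frac12,\qquad \theta=\frac{1-ab}{1+a}\ge1-2p.$$

Appendix A proves that, for every $N$ and throughout the cooling window,

$$0\le s_c\le1,\qquad s_w\ge0,\tag{15a}$$

$$e'_+\le e_-+p,\tag{15b}$$

$$e_-\ge\frac1{e^A-1}+\theta(1-s_c).\tag{15c}$$

To apply these, introduce $g(x)=(1-e^{-x})^{-1}-x^{-1}$. It lies strictly between $1/2$ and $1$ for $x>0$, and $g(0)=1/2$. Equations (6) and (8) give

$$\partial\ln(a\Gamma_c)=d_c-1-x_cg(x_c),\qquad \partial\ln\Gamma_w=-(d_w-1)\varepsilon-\xi[1-g(x_w)]\le0.$$

The hot rates are fixed, so the chain rule reads

$$\partial\ln\mathcal I=[d_c-1-x_cg(x_c)]s_c-x_ce_-+s_w\,\partial\ln\Gamma_w+\xi e'_+.\tag{16}$$

We drop the third term, which is not positive, and use Eq. (15b) in the fourth. We then insert Eq. (15c), together with $g(x_c)>1/2$ and $(e^A-1)^{-1}>A^{-1}-1/2$. Since $(x_c-\xi)/A=R$, the outcome is

$$\partial\ln\mathcal I+R<\left(d_c-1-\frac{x_c}2\right)s_c+(x_c-\xi)\left[\frac12-\theta(1-s_c)\right]+\xi p.\tag{17}$$

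The right-hand side is linear in $s_c\in[0,1]$, so it suffices to bound it at the two ends.

At $s_c=1$ it equals $d_c-1-\xi(1/2-p)\le d_c-1$.

At $s_c=0$ we use $1/2-\theta\le2p-1/2<p$, which bounds it by $x_cp=x_c/(e^{x_c}+1)$. The function $x/(e^x+1)$ has its maximum at the root $d_0$ of

$$d_0=1+e^{-d_0},\qquad d_0=1.278\ldots,$$

where it equals $d_0-1$.

Combining the two cases, and recalling that $\dot Q_c=\omega_c\mathcal I$, we get

$$\partial\ln\dot Q_c<\bar d-R,\qquad \bar d\equiv\max\{d_c,d_0\}.\tag{18}$$

At a maximum the left-hand side vanishes, so $R_*<\bar d$. This is our main result. *For any number of stages, any temperatures and any dissipation rates,*

$$\boxed{\ \frac{\varepsilon_*}{\varepsilon_C}<\frac{\bar d}{\bar d+1+\varepsilon_C}\ }\tag{19}$$

For $d_c=3$, this proves the bound observed numerically in Ref. [7].

Equation (18) also controls the operation away from the optimum. It says that $\dot Q_c/[u^{\bar d}(1-u)]$ decreases with $u$. Comparing with the point $u=\bar d/(\bar d+1)$, we obtain

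$$\frac{\dot Q_c(u)}{\dot Q_{c,*}}\le\frac{(\bar d+1)^{\bar d+1}}{\bar d^{\,\bar d}}\,u^{\bar d}(1-u)\qquad\text{for }u\ge\frac{\bar d}{\bar d+1}.\tag{20}$$

This bounds the power available at any COP above the benchmark. Monotonicity survives pointwise limits. Hence Eq. (20) and the non-strict form of Eq. (19) also cover a saturated work transition, $\Gamma_w\to\infty$ with $b=1$. For $N=3$, that is the maser of Ref. [7].

Two limits show that *the constant $\bar d$ cannot be lowered, for any $N$ or $d_c$.*

First let $\gamma_c\to0$. The hot and work baths then impose populations $\pi_j\propto q^{N_h}(q/b)^{N_c}$, and

$$\mathcal I\simeq\Gamma_c(a-q/b)\sum_{2m\le N-2}\pi_{2m}.$$

At high temperatures this gives $\dot Q_c\propto u^{d_c}(1-u)$, so that $R_*\to d_c$.

Next let $\gamma_w\to0$ instead. Now $\pi_j\propto q^{N_h}a^{N_c}$, and

$$\mathcal I\simeq\Gamma_w\,q(e^A-1)\sum_{2m\le N-3}\pi_{2m}.$$

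Let $\omega_h\to\infty$ and $T_w\to T_c$, adjusting $T_h$ so that $\omega_{\rm rev}=(1+d_0)T_c$. Then $q$, $A$ and $\varepsilon_C$ tend to zero, and $\Gamma_w$ becomes constant across the window. Up to a factor independent of $u$,

$$\dot Q_c\to\frac{u(1-u)}{1+e^{-(1+d_0)u}}.$$

This function is strictly log-concave. Its stationarity condition, $R=1+x_c/(e^{x_c}+1)$, is solved by $R=x_c=d_0$.

In both limits the convergence is uniform away from $u=0$. The optimum cannot drift there, because the prefactors of the two sums bound $\mathcal I$ from above at all couplings (Appendix A.1).

The second limit gives $\varepsilon_*/\varepsilon_C\to d_0/(d_0+1)=0.561\ldots$ For $d_c=1$, even the three-level maser therefore exceeds the value $1/2$ of Eq. (2).

## V. Example: Refrigerators with idle levels

Some restriction on the working medium is needed at finite temperature. To see this, we attach to the ground level of the maser a tail of levels that belongs to no cycle. The tail carries no current, so its links obey detailed balance. If $B$ is its total population relative to the ground level, then

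$$\dot Q_c=\frac{\omega_c\mathcal I_3}{1+\pi_0B}.\tag{21}$$

Here $\pi_0$ is the ground population of the bare maser. It lies in $[1/3,1]$, because $\pi_0\ge\pi_1\ge\pi_2$ in the cooling window.

One extra level is enough to break the bound. Link the level $(N_c,N_h)=(1,-1)$ to $(0,0)$ through the work bath, so that $B=1/b$, and let $\omega_h\to\infty$ at fixed temperatures. By Eq. (9), $\dot Q_c$ equals $e^{-x_c-2x_w}$ up to factors polynomial in $\omega_h$ at each fixed $u$. The corresponding upper estimate is uniform in $u$. If $T_w<2T_c$, the exponent increases with $u$, and so $u_*\to1$. *Four levels thus allow $\varepsilon_*\to\varepsilon_C$ for every $d_c$.*

At fixed $\omega_h$ and arbitrary fixed temperatures, a long tail has the same effect. Add the levels $(m-1,-m)$ and $(m,-m)$ for $m=1,\dots,n$, with $n\ge2$. Join them in a chain of alternating hot and cold links starting at $(0,0)$. Then $N=2n+3$ and

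$$B=(1+e^{x_c})\,\Phi(u),\qquad \Phi(u)=\sum_{m=1}^ne^{m(x_h-x_c)}.$$

Since $x_h>x_c$ in the window, the terms of $\Phi$ increase with $m$. Hence $\Phi\ge1$ and $-d\ln\Phi/dx_c\ge n/2$.

By Eq. (9), $\omega_c\mathcal I_3/(1-u)$ is bounded above on $(0,1)$ and bounded away from zero on $[1/2,1)$. Put $z=n(1-u)$ and $x_{\rm rev}=\omega_{\rm rev}/T_c$. For $z\ge1$, Eq. (21) then gives

$$\frac{\dot Q_c(u)}{\dot Q_c(1-1/n)}\le K\,z\,e^{-x_{\rm rev}(z-1)/2},$$

with $K$ independent of $n$. The right-hand side is below one for all $z$ beyond some $z_0\ge1$ that does not depend on $n$. Therefore $1-u_*\le z_0/n$.

No *incoherent* medium converges faster. By this we mean one whose populations, in a fixed joint eigenbasis of $N_c$ and $N_h$, obey a closed and irreducible rate equation. Hill's circuit expansion [11,15] gives its flux as

$$\mathcal I=\frac1{\mathcal Z}\sum_{\mathcal C}m_{\mathcal C}\,(\Pi^+_{\mathcal C}-\Pi^-_{\mathcal C})\,\mathcal F_{\mathcal C}.\tag{22}$$

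Each circuit $\mathcal C$ is oriented to absorb a net number $m_{\mathcal C}\ge0$ of cold quanta, and $\Pi^\pm_{\mathcal C}$ are the products of its rates in the two directions. The factors $\mathcal F_{\mathcal C}$ and $\mathcal Z$ are sums of products of $N-|\mathcal C|$ and $N-1$ rates, respectively.

Because $N_c$ and $N_h$ return to their initial values around a circuit,

$$\Pi^+-\Pi^-=2\sqrt{\Pi^+\Pi^-}\,\sinh(mA/2),$$

and $\partial\ln\sinh(mA/2)\le-R$ for $m>0$. Moreover, every rate $r$ satisfies

$$|\partial\ln r|\le\Lambda\equiv x_{\rm rev}+\max\{d_c-1,(d_w-1)\varepsilon_C\}.$$

Counting the rates in Eq. (22), as in Ref. [16], gives $\partial\ln\mathcal I\le(2N-1)\Lambda-R$. Hence $R_*\le1+(2N-1)\Lambda$.

Let $\varepsilon_*^{(N)}$ be the supremum of $\varepsilon_*$ over incoherent media with at most $N$ levels. By Eq. (7), $1-\varepsilon/\varepsilon_C$ lies between $1-u$ and $(1+\varepsilon_C)(1-u)$. We arrive at our third result. *For fixed baths and fixed $\omega_h$, there is a constant $K'$ such that*

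$$\frac1{2+(2N-1)\Lambda}\le1-\frac{\varepsilon_*^{(N)}}{\varepsilon_C}\le\frac{K'}N.\tag{23}$$

In particular, the high-temperature limit of Sec. III does not commute with $N\to\infty$.

## VI. Conclusions

We have shown that the benchmark of Ref. [7] is the sharp high-temperature bound for every finite endoreversible medium governed by Eq. (5). For multi-stage refrigerators it holds at all temperatures, once $d_c$ is replaced by $\max\{d_c,1.278\ldots\}$, and this replacement is optimal. Neither it nor Eq. (2) extends to arbitrary media at finite temperature.

The idle levels of Sec. V raise $\varepsilon_*$ while lowering the cooling rate at every frequency. A large COP at maximum power therefore does not by itself indicate a better refrigerator. It remains open whether the $1/N$ lower bound in Eq. (23) persists when stationary coherences are allowed.

## Appendix A: Flux response of a multi-stage refrigerator

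Here we prove Eqs. (15). The step $j\leftrightarrow j+1$ has upward rate $U_j$ and downward rate $D_j$. These equal $(a\Gamma_c,\Gamma_c)$ for even $j$ and $(b\Gamma_w,\Gamma_w)$ for odd $j$. We extend them periodically to all integers and put $r_j=U_j/D_j$. The hot rates are $k\equiv\Gamma_h$ downward and $kq$ upward. We write $\eta=1-e^{-A}>0$ and denote the stationary populations by $\pi_j$.

### 1. Stationary currents

Let $f_j=k(\pi_{j+2}-q\pi_j)$ for $0\le j\le N-3$, and $f_j=0$ otherwise. Stationarity across the cut between levels $j$ and $j+1$ gives

$$F_j\equiv U_j\pi_j-D_j\pi_{j+1}=f_{j-1}+f_j\qquad(0\le j\le N-2),\tag{A1}$$

and $\mathcal I=\sum_jf_j$.

For $0\le j\le N-4$, the definitions imply $k(F_{j+2}-qF_j)=U_jf_j-D_jf_{j+1}$. Equivalently,

$$U_jf_j+kq(f_{j-1}+f_j)=D_jf_{j+1}+k(f_{j+1}+f_{j+2}).$$

These are the cut equations of an irreducible chain on $\{0,\dots,N-3\}$ with the same rates, in which hot jumps that would overshoot stop at the end site. Hence $f$ is a multiple of a strictly positive vector.

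If that multiple were not positive, we would have $q\pi_0\ge\pi_2\ge b\pi_1\ge ab\pi_0$, contradicting $A>0$. All the $f_j$ and $F_j$ are therefore positive, so

$$\pi_{j+2}>q\pi_j,\qquad \pi_{j+1}<r_j\pi_j,\qquad \pi_{2m+1}>(q/b)\pi_{2m}.\tag{A2}$$

The last inequality follows from $b\pi_{2m+1}>\pi_{2m+2}>q\pi_{2m}$. When $2m+1$ is the top level, use $\pi_{2m+1}>q\pi_{2m-1}>(q/b)\pi_{2m}$ instead.

Summing $F_j$ over even or over odd $j$ and using Eq. (A2) gives $\mathcal I\le\Gamma_c(a-q/b)$ and $\mathcal I\le\Gamma_w(ab-q)$. These are the estimates used in the two limits of Sec. IV.

### 2. Response coefficients

We use the Poisson equation of Markov perturbation theory [17]. The mean rate of emission of hot quanta from level $j$ is $k\,1_{j\ge2}-kq\,1_{j\le N-3}$, and its stationary average is $\mathcal I$. By irreducibility, there is a function $\phi_j$ whose image under the backward generator is $\mathcal I$ minus this rate.

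Put $t_j=\phi_{j+1}-\phi_j$ for $0\le j\le N-2$, and $\tau_j=1-t_j-t_{j+1}$ for $0\le j\le N-3$. Both are zero outside these ranges. The Poisson equation reads

$$U_jt_j-D_{j-1}t_{j-1}+k\tau_{j-2}-kq\tau_j=\mathcal I\qquad(0\le j\le N-1).\tag{A3}$$

By Eq. (A1), the identity

$$\sum_jt_jF_j+\sum_j\tau_jf_j=\mathcal I\tag{A4}$$

remains true when the rates and the steady state are varied with $t$ and $\tau$ held fixed. The variation of the populations contributes $\mathcal I\sum_jd\pi_j=0$, by Eq. (A3). At fixed hot rates we are left with $d\mathcal I=\sum_jt_j(\pi_j\,dU_j-\pi_{j+1}\,dD_j)$. Thus

$$e_+=\frac1{\mathcal I}\sum_{j\ \rm even}t_jU_j\pi_j,\qquad e_-=\frac1{\mathcal I}\sum_{j\ \rm even}t_jD_j\pi_{j+1},\tag{A5}$$

and $e'_\pm$ are the same sums over odd $j$.

### 3. Proof of Eqs. (15a) and (15b)

Define

$$W_j=U_jt_j-kq\left(\tau_j+\frac{\tau_{j-1}}{r_{j-1}}\right)\qquad(0\le j\le N-1),\tag{A6}$$

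and set $W_{-1}=0$ and $W_N=\mathcal I$. Note that $W_{N-1}=0$. Since $r_{j-1}r_j=ab$, Eq. (A3) becomes

$$k\eta\,\tau_{j-2}=\mathcal I-W_j+\frac{W_{j-1}}{r_{j-1}}\qquad(0\le j\le N),\tag{A7}$$

where the case $j=N$ holds by our choice of $W_N$. In particular, $W_0=\mathcal I$ and $W_1=\mathcal I(1+1/a)$. Substituting Eq. (A7) into Eq. (A6) gives

$$\eta\,U_jt_j=W_j-qW_{j+2}+q\,\mathcal I\left(1+\frac1{r_{j-1}}\right)\qquad(0\le j\le N-2).\tag{A8}$$

For $2\le j\le N-2$ we have $\tau_{j-1}-\tau_{j-2}=t_{j-2}-t_j$. Multiply this by $k\eta U_j$, and use Eq. (A7) on the left and Eq. (A8) on the right. In terms of $V_j=(1+1/r_j)W_j/\mathcal I$, the result is $(\Delta V)_j=0$, where

$$(\Delta V)_j=(U_j+D_j)\left[\frac{V_{j-1}+r_{j+1}V_{j+1}}{1+r_{j+1}}-V_j\right]+k(V_{j-2}-V_j)+kq(V_{j+2}-V_j).$$

Each interior value of $V$ is thus a weighted average of its neighbours. The boundary values are

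$$V_0=1+\frac1a,\qquad V_1=\left(1+\frac1a\right)\left(1+\frac1b\right),\qquad V_{N-1}=0,\qquad V_N=1+\frac1{r_N}.$$

The maximum principle gives $0\le V_j\le V_1$. In particular, $W_j\ge0$ and $W_2\le\mathcal I(1+1/b)$.

Equation (A7) now yields $k\eta\tau_0\ge\mathcal I/(ab)>0$ and $k\eta\tau_{N-3}\ge\mathcal I>0$. For $1\le j\le N-4$, subtracting Eq. (A3) at $j+2$ from Eq. (A3) at $j$ gives

$$U_j(\tau_{j+1}-\tau_j)+D_{j-1}(\tau_{j-1}-\tau_j)+k(\tau_{j-2}-\tau_j)+kq(\tau_{j+2}-\tau_j)=0.$$

A second use of the maximum principle shows that $\tau_j\ge0$. Then $t_j\ge0$, by Eq. (A6).

Every term in Eq. (A4) is therefore nonnegative. The terms $t_jF_j$ with even $j$ add up to $s_c\mathcal I$, and those with odd $j$ to $s_w\mathcal I$. This proves Eq. (15a).

Multiplying Eq. (A3) by $\pi_j$ and summing over odd $j$ gives

$$e'_+-e_-+\frac1{\mathcal I}\sum_{j\ \rm odd}\tau_jf_j=\sum_{j\ \rm odd}\pi_j\le p,$$

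where the last step uses $\pi_{2m+1}<a\pi_{2m}$. This proves Eq. (15b).

### 4. Proof of Eq. (15c)

The cold steps are $j=2m$, with $0\le m\le M=\lfloor N/2\rfloor-1$. Put $w_m=W_{2m}/\mathcal I$. Then $w_0=1$, while $w_{M+1}$ equals $0$ for odd $N$ and $1$ for even $N$.

We first bound $w_m$ from below. Let $\mu_j=r_0\cdots r_{j-1}$ and $S_j=1/\mu_j+1/\mu_{j+1}$. This sequence increases, with $S_{j+2}=S_j/(ab)$. It annihilates the square bracket in $\Delta$, so

$$(\Delta S)_j=-k\eta(1-ab)S_j<0.$$

The function $V_j-(1+1/a)(1-S_j/S_{N-1})$ is consequently at least the weighted average of its neighbours at each interior site. It is nonnegative at the four boundary sites, and hence everywhere. Thus $w_m\ge1-S_{2m}/S_{N-1}$, which implies

$$w_m\ge1-ab\quad(2m\le N-3),\qquad w_m\ge\frac{1-ab}{1+b}\quad(2m=N-2).\tag{A9}$$

Now define

$$\varphi_m=\theta\pi_{2m}+(1-\theta)\frac{\pi_{2m+1}}a,\qquad \sigma=\theta+(1-\theta)e^{-A}.$$

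By Eqs. (A5) and (A8),

$$\Sigma\equiv\eta[\theta e_++(1-\theta)e_-]=\sum_{m=0}^M\left[w_m+q(1-w_{m+1})+\frac qb\right]\varphi_m.$$

Equation (15c) is equivalent to $\Sigma\ge\sigma$.

For $1\le m\le M$, the coefficient of $w_m$ in $\Sigma$ is $\varphi_m-q\varphi_{m-1}$, which is positive by Eq. (A2). Replacing each $w_m$ by $\hat w_m=\min\{w_m,1\}$ can therefore only lower the sum, and it preserves Eq. (A9). With $y_m=1+b(1-\hat w_{m+1})$,

$$\Sigma\ge\sum_{m=0}^M\left(\hat w_m+\frac qb\,y_m\right)\varphi_m.\tag{A10}$$

On the other hand, normalization and $\pi_{2m+2}<b\pi_{2m+1}$ give

$$1=\sum_{m=0}^M\left[\hat w_m\pi_{2m}+\pi_{2m+1}+(1-\hat w_{m+1})\pi_{2m+2}\right]\le\sum_{m=0}^M\left(\hat w_m\pi_{2m}+y_m\pi_{2m+1}\right).\tag{A11}$$

For even $N$, the nonexistent level $2M+2$ enters with coefficient zero.

Set $\delta_m=\pi_{2m+1}-(q/b)\pi_{2m}$, which is positive by Eq. (A2). Since $q/b=ae^{-A}$,

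$$\varphi_m-\sigma\pi_{2m}=\frac{1-\theta}a\,\delta_m=\frac{1+b}{1+a}\,\delta_m,\qquad \frac qb\,\varphi_m-\sigma\pi_{2m+1}=-\theta\,\delta_m.$$

Subtracting $\sigma$ times Eq. (A11) from Eq. (A10), we obtain

$$\Sigma-\sigma\ge\frac1{1+a}\sum_{m=0}^M\delta_m\left[(1+b)\hat w_m-(1-ab)y_m\right].$$

For $2m\le N-3$ we have $y_m\le1+b$, and for $2m=N-2$ we have $y_m=1$. In both cases the bracket is nonnegative by Eq. (A9). This proves Eq. (15c).
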